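\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Traveling waves with fractional order kinetics]{A short proof of the existence of a traveling wave for fractional order kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brauner, Roussarie, Shang and Zhang proved that the diffusional-thermal flame model with stepwise ignition kinetics of order $0<\alpha<1$ has a traveling wave with a finite trailing interface, and they found the limits of that interface as $\alpha\to1$ and $\alpha\to0$. We give a short, self-contained proof of their theorem. With the reactant flux as the independent variable, the free interface problem becomes one first-order equation on $[0,1]$ which obeys a comparison principle. Two explicit barriers and the intermediate value theorem then yield the wave and both limits. The argument also gives uniqueness, and it shows that the speed decreases in each parameter, as conjectured by Matson, Brauner and Gordon.
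\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the diffusional-thermal theory of premixed flames, the temperature $T$ and the concentration $Y$ of the deficient reactant obey
\begin{equation}\label{evolution}
T_t=\Delta T+W(T,Y),\qquad Y_t=\Lambda\Delta Y-W(T,Y),
\end{equation}
where $1/\Lambda>0$ is the Lewis number. Stepwise kinetics of order $\alpha$, with ignition temperature $\theta\in(0,1)$, means that $W=Y^\alpha$ where $T\geqslant\theta$ and $Y>0$, and $W=0$ elsewhere. The reaction may thus be confined between two free interfaces: the \textsl{ignition interface}, where $T$ reaches $\theta$, and the \textsl{trailing interface}, where $Y$ runs out.

Consider a planar wave $T=u(\xi)$, $Y=v(\xi)$, $\xi=x+ct$, whose interfaces are $x=-ct$ and $x=R-ct$. The free interface problem for \eqref{evolution} then becomes
\begin{equation}\label{TW}
\left\{
\begin{array}{lll}
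u''-cu'=0, & \Lambda v''-cv'=0, & \xi<0,\\[1mm]
u''-cu'=-v^\alpha,\quad & \Lambda v''-cv'=v^\alpha,\quad & 0<\xi<R,\\[1mm]
u''-cu'=0, & v=0, & \xi>R,
\end{array}
\right.
\end{equation}
together with
\begin{equation}\label{BC}
u(-\infty)=0,\quad v(-\infty)=u(+\infty)=1,\quad u(0)=\theta,\quad v(R)=v'(R)=0.
\end{equation}
A \textsl{solution} is a quadruple $(c,R,u,v)$ satisfying \eqref{TW}--\eqref{BC}, with $c>0$, $0<R<+\infty$ and $u,v\in C^1(\R)\cap C^2(\R\setminus\{0,R\})$. We also require $v>0$ on $[0,R)$, so that $R$ is indeed the point where the reactant runs out.

The two endpoint orders can be solved by hand (see \cite{BGKS15,BRSZ21}).
\begin{enumerate}
\item[(i)] For $\alpha=0$ one finds $R=c=c_0$, where $c_0$ is the positive root of $e^{c^2}=1/(1-c^2\theta)$. Equivalently,
\begin{equation}\label{c0}
\phi(c_0^2)=\theta,\qquad \phi(t):=\frac{1-e^{-t}}{t}=\int_0^1e^{-t(1-p)}\,dp.
\end{equation}
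The function $\phi$ decreases strictly from $1$ to $0$ on $(0,+\infty)$.
\item[(ii)] For $\alpha=1$ the reactant is never exhausted, that is, $R=+\infty$. For the general theory of integer orders, see \cite{BNS85}.
\end{enumerate}

The range in between is covered by the following theorem. Existence, (i) and the limits of $R_\alpha$ are due to Brauner, Roussarie, Shang and Zhang \cite[Theorem 1.1]{BRSZ21}, and uniqueness to Matson, Brauner and Gordon \cite{MBG23}. Our purpose is to give a simpler proof.

\begin{theorem}\label{main}
For all $0<\alpha<1$, $0<\theta<1$ and $\Lambda>0$, problem \eqref{TW}--\eqref{BC} has exactly one solution $(c_\alpha,R_\alpha,u,v)$. For fixed $\theta$ and $\Lambda$:
\begin{enumerate}
\item[\rm(i)] $0<R_\alpha<+\infty$ for every $\alpha\in(0,1)$;
\item[\rm(ii)] $R_\alpha\geqslant c_0/\sqrt{1-\alpha}$, and hence $R_\alpha\to+\infty$ as $\alpha\to1$;
\item[\rm(iii)] $R_\alpha\to c_0$ and $c_\alpha\to c_0$ as $\alpha\to0$.
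\end{enumerate}
\end{theorem}

The proof in \cite{BRSZ21} builds the stable manifold of a non-Lipschitz planar vector field by means of the Poincar\'e--Bendixson theorem. It continues with a shooting argument for $c$ at given $v(0)$, a fixed point argument for $v(0)$ which depends on the sign of $\Lambda-1$, and compactness arguments for the two limits. In \cite{MBG23} a rescaling reduces the problem to one scalar equation for $cR$. That equation involves a profile whose existence is taken from the phase plane analysis of \cite{BRSZ21}, and its monotonicity is derived from a log-concavity property of the profile. The dependence on the parameters is studied there by formal asymptotics and numerics.

We take as independent variable the normalized flux of reactant,
\[
p=v-\frac{\Lambda}{c}\,v'.
\]
It falls from $1$ to $0$ across the reaction zone, whatever $c$, $R$ and $v(0)$ may be. The unknown interval $[0,R]$ is thereby replaced by $[0,1]$, and the concentration solves a first-order initial value problem. The only tools needed are Peano's existence theorem and calculus.

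The flux itself is the classical mass flux fraction of flame theory, where it usually appears as an unknown function of the temperature (see \cite{KP54} and \cite[Chapter 5]{W85}). Studying a wave through a first-order equation and comparison is also a standard method (see, e.g., \cite{GK04}). The idea of ending with one monotone equation whose right-hand side is $\theta$ appears in \cite{MBG23} and, for $\Lambda=0$, in \cite[Subsection 8.2]{BRSZ21}. What we add is the use of $p$ as the independent variable for \eqref{TW}, and the estimates which this makes possible. No result of \cite{BRSZ21} or \cite{MBG23} is used below.

A few more lines prove a conjecture made in \cite{MBG23}.

\begin{proposition}\label{monotone}
The speed of the wave is a strictly decreasing function of each of $\theta\in(0,1)$, $\Lambda>0$ and $\alpha\in(0,1)$.
\end{proposition}

The case of $\theta$ can already be read off from the formulas of \cite{MBG23}. We know of no earlier proof for $\Lambda$ or $\alpha$.

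\vskip 2mm
Section \ref{sec-equiv} carries out the change of variable, and Section \ref{sec-scalar} solves the resulting scalar problem. The speed is determined in Section \ref{sec-speed}. Section \ref{sec-limits} treats the two limits and so completes the proof of Theorem \ref{main}. Proposition \ref{monotone}, which that proof does not need, is established in Section \ref{sec-param}.

\section{Equivalence with a first-order problem}\label{sec-equiv}

Given $c>0$, we look for $V\in C([0,1])\cap C^1((0,1))$, positive on $(0,1]$, such that
\begin{equation}\label{V}
V^\alpha V'=\lambda\,(p-V)\quad\text{for }0<p<1,\qquad V(0)=0,\qquad\text{where }\lambda=\frac{c^2}{\Lambda}.
\end{equation}
To such a function we attach
\begin{equation}\label{X}
X(p)=c\int_p^1V(q)^{-\alpha}\,dq.
\end{equation}
Here $V(p)$ will be the concentration, and $X(p)$ the position, at which the flux equals $p$.

\begin{proposition}\label{equivalence}
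Let $c>0$ and $0<R<+\infty$. Problem \eqref{TW}--\eqref{BC} has a solution $(c,R,u,v)$ if and only if \eqref{V} has a solution $V$ such that
\begin{equation}\label{conditions}
X(0)=R,\qquad \int_0^1e^{-cX(p)}\,dp=\theta.
\end{equation}
In that case $u$ and $v$ are determined by $c$ and $V$.
\end{proposition}

\begin{proof}
(i) Let $V$ solve \eqref{V} with $X(0)=R$. Then $X$ is a decreasing homeomorphism of $[0,1]$ onto $[0,R]$. Let $P$ be its inverse, extended continuously by $P=1$ for $\xi<0$ and $P=0$ for $\xi>R$. Define
\begin{equation}\label{uv}
\begin{aligned}
v(\xi)&=\begin{cases}1-(1-V(1))\,e^{c\xi/\Lambda},&\xi\leqslant0,\\ V(P(\xi)),&\xi\geqslant0,\end{cases}\\[1mm]
u(\xi)&=c\int_0^{\infty}e^{-cs}\bigl(1-P(\xi+s)\bigr)\,ds.
\end{aligned}
\end{equation}
Since $X'=-cV^{-\alpha}$, we have $cP'=-v^\alpha$ on $(0,R)$. Moreover,
\begin{equation}\label{first}
\Lambda v'=c\,(v-P),\qquad u'=c\,(u+P-1).
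\end{equation}
Indeed, the first identity follows from \eqref{V} and the chain rule on $(0,R)$, and it is clear outside $[0,R]$. Its right-hand side is continuous, so $v\in C^1(\R)$ and the identity holds everywhere. The second follows by differentiating $u=ce^{c\xi}\int_\xi^\infty e^{-cs}(1-P(s))\,ds$.

Differentiating \eqref{first} away from $0$ and $R$ gives \eqref{TW}. From \eqref{uv} we read off that $v>0$ on $[0,R)$ and that all conditions in \eqref{BC} hold, except possibly $u(0)=\theta$. Now $1-P(s)$ is the length of the set $\{p\in[0,1]:X(p)\leqslant s\}$. Fubini's theorem therefore gives
\begin{equation}\label{u0}
u(0)=\int_0^1\int_{X(p)}^\infty ce^{-cs}\,ds\,dp=\int_0^1e^{-cX(p)}\,dp.
\end{equation}
Thus \eqref{conditions} implies that $(c,R,u,v)$ is a solution.

(ii) Conversely, let $(c,R,u,v)$ be a solution, and consider the continuous function $P=v-\Lambda v'/c$. For $\xi\leqslant0$ we have $v=1-(1-v(0))e^{c\xi/\Lambda}$, so $P=1$. For $\xi\geqslant R$ we have $P=0$. On $(0,R)$ we have $cP'=-v^\alpha<0$. Hence $P:[0,R]\to[0,1]$ is invertible, and by the chain rule $V=v\circ P^{-1}$ solves \eqref{V}. Since $(P^{-1})'=-cV^{-\alpha}$ and $P^{-1}(1)=0$, we get $P^{-1}=X$. So $X(0)=R$, and $v$ is given by \eqref{uv}.

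The difference between $u$ and the function defined in \eqref{uv} belongs to $C^1(\R)$ and solves $w''=cw'$ away from $0$ and $R$. It is thus of the form $A+Be^{c\xi}$, and it vanishes at $\pm\infty$, so it is zero. Now \eqref{u0} gives \eqref{conditions}.
\end{proof}

\begin{remark}
By \eqref{uv}, $u$ increases strictly on $(-\infty,R]$ and equals $1$ beyond. So $u\geqslant\theta$ exactly when $\xi\geqslant0$, as the ignition kinetics in \eqref{evolution} requires.
\end{remark}

\section{The scalar problem}\label{sec-scalar}

\begin{lemma}\label{scalar}
For each $\lambda>0$, problem \eqref{V} has a unique solution $V_\lambda$. On $[0,1]$ it satisfies
\begin{gather}
\frac{\lambda}{\lambda+2}\,p^{\frac{2}{1+\alpha}}\leqslant V_\lambda(p)\leqslant p,\label{barriers}\\
V_\lambda\leqslant V_{\rho\lambda}\leqslant\rho\,V_\lambda\qquad\text{for all }\rho>1.\label{order}
\end{gather}
\end{lemma}

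\begin{proof}
Put $\gamma=1/(1+\alpha)\in(\frac12,1)$ and $y_+=\max(y,0)$. For $y=V^{1+\alpha}$, problem \eqref{V} reads
\begin{equation}\label{y}
\gamma y'=\lambda\,(p-y_+^{\gamma}),\qquad y(0)=0.
\end{equation}
The right-hand side is continuous and grows at most linearly in $y$. By Peano's theorem (see, e.g., \cite[Chapter II]{H64}), \eqref{y} has a solution $y\in C^1([0,1])$.

Call a function which vanishes at $0$ a subsolution, or a supersolution, if it satisfies the equation in \eqref{y} with $\leqslant$, or $\geqslant$, in place of equality. A subsolution $y_1$ lies below every supersolution $y_2$, because $y_1-y_2$ vanishes at $0$ and has nonpositive derivative wherever it is positive. In particular, $y$ is unique.

The function $p^{1+\alpha}$ is a supersolution, since it is increasing and makes the right-hand side vanish. With $\kappa=\lambda/(\lambda+2)<1$, the function $\kappa^{1+\alpha}p^2$ is a subsolution, since
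\[
2\gamma\kappa^{1+\alpha}p\leqslant2\kappa p=\lambda(1-\kappa)p\leqslant\lambda\,(p-\kappa p^{2\gamma}).
\]
Hence $y>0$ on $(0,1]$, and $V_\lambda=y^\gamma$ is the unique solution of \eqref{V}. The two barriers give \eqref{barriers}.

Finally, replace $\lambda$ by $\rho\lambda$ in \eqref{y}. For this new equation, $y$ is a subsolution because $p-y^\gamma\geqslant0$, and $\rho y$ is a supersolution because $y^\gamma\leqslant(\rho y)^\gamma$. Thus $V_\lambda\leqslant V_{\rho\lambda}\leqslant\rho^\gamma V_\lambda$, which implies \eqref{order}.
\end{proof}

\section{Existence and uniqueness of the speed}\label{sec-speed}

For $c>0$, let $X_c$ be the function \eqref{X} built from $V=V_{c^2/\Lambda}$, and set
\[
R(c)=X_c(0),\qquad \Theta(c)=\int_0^1e^{-cX_c(p)}\,dp.
\]

\begin{lemma}\label{estimates}
The function $\Theta$ is continuous and strictly decreasing on $(0,+\infty)$. For all $c>0$,
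\begin{gather}
\frac{c}{1-\alpha}\leqslant R(c)\leqslant\frac{1+\alpha}{1-\alpha}\,c^{1-2\alpha}\,(c^2+2\Lambda)^\alpha,\label{R}\\
\phi\bigl(cR(c)\bigr)\leqslant\Theta(c)\leqslant\phi(c^2).\label{Theta}
\end{gather}
\end{lemma}

\begin{proof}
To obtain \eqref{R}, insert \eqref{barriers} into \eqref{X} and use
\[
\int_0^1q^{-\alpha}\,dq=\frac1{1-\alpha},\qquad \int_0^1q^{-\frac{2\alpha}{1+\alpha}}\,dq=\frac{1+\alpha}{1-\alpha}.
\]
Since $V\leqslant p$, equation \eqref{V} shows that $V$ is nondecreasing. So $X_c$ is convex and lies below its chord. Together with $V\leqslant1$, this gives
\[
c\,(1-p)\leqslant X_c(p)\leqslant R(c)\,(1-p),
\]
and \eqref{Theta} follows from the integral formula for $\phi$ in \eqref{c0}.

Now let $c_1<c_2$ and $\rho=c_2^2/c_1^2$. By \eqref{order},
\[
\rho^{1-\alpha}\,c_1X_{c_1}(p)\leqslant c_2X_{c_2}(p)\leqslant\rho\,c_1X_{c_1}(p).
\]
Thus $cX_c(p)$ is continuous and strictly increasing in $c$ for each $p<1$. Hence $\Theta$ is strictly decreasing, and it is continuous by dominated convergence.
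\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence, uniqueness and {\rm(i)}]
By \eqref{R}, $R(c)$ is positive and finite, and $cR(c)\to0$ as $c\to0$. So \eqref{Theta} shows that $\Theta(c)\to1$ as $c\to0$ and $\Theta(c)\to0$ as $c\to+\infty$. The equation $\Theta(c)=\theta$ therefore has exactly one root $c_\alpha$. By Proposition \ref{equivalence} and Lemma \ref{scalar}, problem \eqref{TW}--\eqref{BC} has exactly one solution. Its speed is $c_\alpha$, and $R_\alpha=R(c_\alpha)$.
\end{proof}

\section{Limit cases}\label{sec-limits}

Fix $\theta$ and $\Lambda$. Since $\Theta(c_\alpha)=\theta=\phi(c_0^2)$ and $\phi$ is strictly decreasing, \eqref{Theta} gives
\begin{equation}\label{key}
c_\alpha^2\leqslant c_0^2\leqslant c_\alpha R_\alpha.
\end{equation}

\subsection{Limit $\alpha\to1$}
By \eqref{key} and the lower bound in \eqref{R},
\[
c_0^2\leqslant c_\alpha R_\alpha\leqslant(1-\alpha)R_\alpha^2.
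\]
This proves (ii).

\subsection{Limit $\alpha\to0$}
Put $K_\alpha=\frac{1+\alpha}{1-\alpha}(c_0^2+2\Lambda)^\alpha$, so that $K_\alpha\to1$ as $\alpha\to0$. By \eqref{key} and the upper bound in \eqref{R},
\[
c_0^2\leqslant c_\alpha R_\alpha\leqslant K_\alpha\,c_\alpha^{2-2\alpha}\leqslant K_\alpha\,c_0^{2-2\alpha}.
\]
The last term tends to $c_0^2$, and hence so do $c_\alpha^{2-2\alpha}$ and $c_\alpha R_\alpha$. It follows that $c_\alpha\to c_0$ and $R_\alpha\to c_0$. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\section{Dependence of the speed on the parameters}\label{sec-param}

\begin{proof}[Proof of Proposition \ref{monotone}]
The speed is the root of $\Theta(c)=\theta$, and $\Theta$ is strictly decreasing in $c$. This settles the case of $\theta$. For the other two parameters it is enough to show that, at fixed $c$, $\Theta(c)$ decreases strictly when $\Lambda$ or $\alpha$ increases. By \eqref{X}, this holds if the new reaction rate $r=V^\alpha$ is nowhere larger than the old one, and is not identical to it.

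Increasing $\Lambda$ lowers $\lambda$, so $V$ does not increase, by \eqref{order}. Two values of $\lambda$ cannot give the same $V$: subtracting the two equations would yield $V\equiv p$, which does not solve \eqref{V}.

As for $\alpha$, equation \eqref{V} gives $r(0)=0$ and
\[
r'=\lambda\,G(p,r,\alpha),\qquad G(p,r,\alpha)=\alpha\bigl(p\,r^{-1/\alpha}-1\bigr),\qquad 0<p<1.
\]
The function $G$ decreases in $r>0$. With $z=r^{1/\alpha}$, the inequality $1+\log z\leqslant z$ gives
\[
\frac{\partial G}{\partial\alpha}=p\,\frac{1+\log z}{z}-1\leqslant p-1<0.
\]
Let $r_1,r_2$ be the rates for $\alpha_1<\alpha_2$. Then $r_2-r_1$ vanishes at $0$ and has negative derivative at each point of $(0,1)$ where it is nonnegative. Hence $r_2\leqslant r_1$ and $r_2\not\equiv r_1$.
\end{proof}

\end{document}
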